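\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def \R {\mathbb{R}}
\def \M {\mathcal{M}}

\begin{document}

\title[Sharp growth for dead-core systems]{A short proof of sharp growth for fully nonlinear dead-core systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ara\'ujo and Teymurazyan on the sharp regularity of solutions of fully nonlinear dead-core systems at the free boundary. We touch one scalar function from above with a cone and apply the Harnack inequality once, to one of the two equations. No flatness lemma, compactness or iteration is needed. The same cone leads to the matching lower bound.
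\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

When a reactant is consumed faster than diffusion can replace it, its density may vanish on a whole region, called a dead core. For two reactants, each of which drives the consumption of the other, a basic model for the densities $u,v\ge0$ is
\begin{equation}\label{system}
\left\{
\begin{array}{ccc}
F(D^2u,x)=v^p & \text{in} & \Omega,\\[0.2cm]
G(D^2v,x)=u^q & \text{in} & \Omega.
\end{array}
\right.
\end{equation}
Here $\Omega\subset\R^n$ is a domain, $F$ and $G$ are uniformly elliptic operators vanishing at the zero matrix, and $p,q\ge0$ satisfy $pq<1$. The free boundary is the set $\partial\{|(u,v)|>0\}\cap\Omega$, where
$$
|(u,v)|:=u^{\frac{1}{1+p}}+v^{\frac{1}{1+q}}.
$$

The purpose of this note is to simplify the proof of the main result of Ara\'ujo and Teymurazyan, \cite[Theorem 3.1]{AT24}. It states that, at a free boundary point $x_0$,
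\begin{equation}\label{growth}
|(u(x),v(x))|\le C|x-x_0|^{\frac{2}{1-pq}}.
\end{equation}
Thus $u$ and $v$ vanish at $x_0$ at least to the orders
$$
\alpha:=\frac{2(1+p)}{1-pq}\quad\text{and}\quad\beta:=\frac{2(1+q)}{1-pq},
$$
which can be arbitrarily large.

The proof in \cite{AT24} adapts the scheme that Teixeira, \cite{T16}, devised for a single equation. First a flatness lemma is proved by contradiction. This uses the Krylov-Safonov estimates, limits of sequences of solutions and of operators, the stability of viscosity solutions, and the strong maximum principle for each equation in turn. The solution is then normalized, and the lemma is iterated over dyadic scales. The later proofs for systems that we know of also rely on flatness and iteration: see \cite{WJ25} for degenerate and singular operators, and \cite{ATU26} for a parabolic model.

For a single equation other routes are available. Deducing quadratic growth from the Harnack inequality is classical in the obstacle problem, \cite{C98}. That inequality is used for equations with strong absorption in \cite{SRS19}, together with a blow-up along doubling scales, and in the part of \cite{WJ25} on H\'enon-type equations. Wu and Yu, \cite{WY22}, extending an estimate of Alt and Phillips, \cite{AP86}, treat convex operators by comparison with the Laplacian. Chen and Jiang, \cite{CJ26}, treat the infinity Laplacian by radial comparison. The last two arguments depend on a comparison principle, which \eqref{system} lacks.

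Our proof works at a single scale. We slide a steep cone with axis through $x_0$ down onto the graph of
\begin{equation}\label{w}
w:=\max\left\{u^{1/\alpha},\,v^{1/\beta}\right\}.
\end{equation}
If the first contact is at $y\ne x_0$, then $w\le2w(y)$ in the ball of radius $2|y-x_0|$ about $x_0$. This bounds both right-hand sides of \eqref{system} at once, and the coupling plays no further role. The Harnack inequality for the component that realizes $w(y)$ then shows that the cone was not steep after all.

The only result quoted in this argument is the Krylov-Safonov Harnack inequality for one equation with bounded right-hand side. Applied directly, it gives just quadratic growth. It belongs to the theory already used in \cite{AT24}: the H\"older estimate that provides compactness there is derived from it in \cite{CC95}. The way we choose $y$ is a simple instance of a familiar device, found in Ekeland's principle, \cite{E74}, and in the doubling lemma of Pol\'a\v{c}ik, Quittner and Souplet, \cite{PQS07}. The latter authors apply it, in a blow-up argument for superlinear Lane-Emden systems, to a quantity analogous to \eqref{w}.

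Section \ref{s2} lists the assumptions and recalls the Harnack inequality. Section \ref{s3} contains the whole proof of \eqref{growth} (Theorem \ref{main}). Section \ref{s4} is a complement: it uses the same cone to obtain the matching lower bound (Theorem \ref{nondeg}) and a Liouville type result (Corollary \ref{liouville}). Appendix \ref{appendix} explains why the operators are required to vanish at the zero matrix.

\section{Viscosity solutions and the Harnack inequality}\label{s2}

In this section, we fix the setting. Let $\mathbb{S}^n$ be the space of symmetric $n\times n$ matrices with the operator norm. We always assume that $p,q\ge0$, $pq<1$, and that, for some $0<\lambda\le\Lambda$, both operators $\mathcal{F}\in\{F,G\}$ satisfy
\begin{equation}\label{ellipticity}
\lambda\|N\|\le\mathcal{F}(M+N,x)-\mathcal{F}(M,x)\le\Lambda\|N\|
\end{equation}
for all $x\in\Omega$ and $M,N\in\mathbb{S}^n$ with $N\ge0$, as well as
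\begin{equation}\label{normalization}
\mathcal{F}(0,x)=0.
\end{equation}
Condition \eqref{normalization} is not listed in \cite[Theorem 3.1]{AT24}. It is used in the proof given there, when the strong maximum principle is applied, and the statement is false if it is dropped (see Appendix \ref{appendix}). The continuity of the operators in $x$, assumed in \cite{AT24}, is not needed here.

\begin{definition}\label{d2.1}
A pair of non-negative functions $u,v\in C(\Omega)$ is a viscosity sub-solution of \eqref{system} if, for every $\varphi\in C^2(\Omega)$,
\begin{align*}
F(D^2\varphi(x),x)&\ge v^p(x)\quad\text{at each local maximum point $x$ of }u-\varphi,\\
G(D^2\varphi(x),x)&\ge u^q(x)\quad\text{at each local maximum point $x$ of }v-\varphi.
\end{align*}
It is a viscosity solution if, in addition, the opposite inequalities hold at local minimum points.
\end{definition}

If an exponent is zero, $0^0$ may be read as either $0$ or $1$; the proofs cover both conventions. All differential inequalities below are meant in the viscosity sense.

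Let $\M^\pm$ be the Pucci operators with ellipticity constants $\lambda/n$ and $\Lambda$. By \eqref{ellipticity} and \eqref{normalization},
\begin{equation}\label{pucci}
\M^-(M)\le\mathcal{F}(M,x)\le\M^+(M).
\end{equation}
Hence the Harnack inequality, \cite[Theorem 4.3]{CC95}, applies. Written for balls, it reads as follows.

\begin{theorem}\label{harnack}
There is $H=H(n,\lambda,\Lambda)\ge1$ with the following property. If $\mathcal{F}$ satisfies \eqref{pucci}, $A\ge0$ is a constant, and $h\ge0$ is a continuous function with $-A\le\mathcal{F}(D^2h,x)\le A$ in $B_{2r}(z)$, then
$$
\max_{\overline{B}_r(z)}h\le H\left(h(z)+Ar^2\right).
$$
\end{theorem}

\section{Growth of solutions at the free boundary}\label{s3}

We now prove \eqref{growth}. The exponents $\alpha$ and $\beta$ satisfy $p\beta=\alpha-2$ and $q\alpha=\beta-2$. Therefore, with $w$ as in \eqref{w},
\begin{equation}\label{rhs}
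0\le v^p\le w^{\alpha-2}\quad\text{and}\quad0\le u^q\le w^{\beta-2}.
\end{equation}

\begin{theorem}\label{main}
Let $(u,v)$ be a non-negative bounded viscosity solution of \eqref{system} in $B_1$. Let $x_0\in B_{1/2}$ be a free boundary point or, more generally, any point where $u$ and $v$ both vanish. Set
$$
K:=\max\left\{4\|u\|_\infty^{1/\alpha},\ 4\|v\|_\infty^{1/\beta},\ \sqrt{2^{\alpha+\beta}H}\right\}.
$$
Then, for every $x\in B_1$,
\begin{equation}\label{cone}
w(x)\le K|x-x_0|.
\end{equation}
Consequently, $u(x)\le K^\alpha|x-x_0|^\alpha$, $v(x)\le K^\beta|x-x_0|^\beta$, and \eqref{growth} holds in $B_1$ with $C=2K^{\frac{2}{1-pq}}$.
\end{theorem}

\begin{proof}
The continuous function $w(x)-K|x-x_0|$ vanishes at $x_0$, and it is non-positive where $|x-x_0|\ge1/4$, because $K\ge4\|w\|_\infty$. If \eqref{cone} fails, this function therefore attains a positive maximum over $B_1$ at some point $y$, and
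$$
0<r:=|y-x_0|<\frac14,\qquad m:=w(y)>Kr.
$$
For $x\in B_{2r}(x_0)\subset B_1$, maximality gives
$$
w(x)\le m-Kr+K|x-x_0|\le m+Kr<2m.
$$
By \eqref{w}, either $u(y)=m^\alpha$ or $v(y)=m^\beta$. The two cases are symmetric, so assume the first. By \eqref{rhs},
$$
0\le F(D^2u,x)\le(2m)^{\alpha-2}\quad\text{in }B_{2r}(x_0).
$$
Since $u(x_0)=0$, Theorem \ref{harnack} yields
$$
m^\alpha=u(y)\le H(2m)^{\alpha-2}r^2.
$$
Hence $m^2\le2^{\alpha-2}Hr^2\le K^2r^2$, which contradicts $m>Kr$. This proves \eqref{cone}. The other estimates follow from $u\le w^\alpha$ and $v\le w^\beta$.
\end{proof}

\begin{remark}
As in \cite[Theorem 3.1]{AT24}, the constant can be taken to depend only on $\lambda$, $\Lambda$, $p$, $q$, $\|u\|_\infty$ and $\|v\|_\infty$. Indeed, the identity matrix is a sum of $n$ projections of rank one, so \eqref{ellipticity} gives $n\lambda\le\mathcal{F}(I,x)-\mathcal{F}(0,x)\le\Lambda$, that is, $n\le\Lambda/\lambda$.
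\end{remark}

\section{Non-degeneracy and a Liouville type result}\label{s4}

In this section, we show that the rate in Theorem \ref{main} is exact. For operators independent of $x$, this is \cite[Theorem 4.1]{AT24}, where it is derived from a weak comparison principle and radial barriers (see also \cite{WJ25}). We use instead the cone of Section \ref{s3} and two scalar estimates. In both, all functions are continuous, and $C_0>0$ and $\varepsilon\in(0,1]$ depend only on $n$, $\lambda$ and $\Lambda$.

The first is the weak Harnack inequality, \cite[Theorem 4.8]{CC95}: if $h\ge0$ and $\M^-(D^2h)\le0$ in $B_{2L}$, then
\begin{equation}\label{weak}
\int_{B_L}h^\varepsilon\,dx\le C_0L^nh(0)^\varepsilon.
\end{equation}
The second is the Alexandroff-Bakelman-Pucci estimate, \cite[Theorem 3.2]{CC95}: if $\phi,f\in C(\overline{B}_L)$ and $\M^+(D^2\phi)\ge-f$ in $B_L$, then
\begin{equation}\label{abp}
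\phi(0)\le\max_{\partial B_L}\phi+C_0L\|f\|_{L^n(B_L)}.
\end{equation}

\begin{theorem}\label{nondeg}
There is $c=c(n,\lambda,\Lambda,p,q)>0$ such that, if $(u,v)$ is a non-negative viscosity sub-solution of \eqref{system} in $B_R(x_0)$ and $x_0\in\overline{\{|(u,v)|>0\}}$, then
$$
\sup_{B_R(x_0)}|(u,v)|\ge cR^{\frac{2}{1-pq}}.
$$
\end{theorem}

\begin{proof}
Moving $x_0$ slightly and halving $R$, we may assume that $w(x_0)>0$. We may also assume that $w$ is bounded. Since $|(u,v)|\ge w^{\frac{2}{1-pq}}$, it is enough to bound
$$
k:=\frac2R\sup_{B_R(x_0)}w
$$
from below by a positive constant depending only on $n,\lambda,\Lambda,p,q$. Put $L:=\sqrt{6n\Lambda}$. If $(1+kL)^\beta>2$, we are done. So suppose that $(1+kL)^\beta\le2$. As $\beta\ge2$, this implies $2L<1/k$.

The function $w(x)-k|x-x_0|$ is positive at $x_0$ and non-positive outside $B_{R/2}(x_0)$, so it attains its maximum at some $y\in B_{R/2}(x_0)$. With $m:=w(y)$, we have $0<m/k\le R/2$ and $w(x)\le m+k|x-y|$ in $B_R(x_0)$. The functions
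$$
U(x):=m^{-\alpha}u(y+mx)\quad\text{and}\quad V(x):=m^{-\beta}v(y+mx)
$$
are therefore defined in $B_{1/k}$, where
$$
0\le U\le(1+k|x|)^\alpha\quad\text{and}\quad0\le V\le(1+k|x|)^\beta.
$$
By \eqref{pucci} and the identities $p\beta=\alpha-2$, $q\alpha=\beta-2$, they satisfy
$$
\M^+(D^2U)\ge V^p\ge0\quad\text{and}\quad\M^+(D^2V)\ge U^q\ge0.
$$
As before, we are done unless also $(1+kL)^\alpha\le2$. The situation is now symmetric in $U$ and $V$, and one of them equals $1$ at the origin. Say $U(0)=1$.

Let $\delta:=(1+2kL)^\alpha-1$. The function $h:=1+\delta-U$ satisfies $h\ge0$ and $\M^-(D^2h)\le0$ in $B_{2L}$, and $h(0)=\delta$. Since $g:=(1-U)_+\le\min\{1,h\}$, estimate \eqref{weak} gives
$$
\int_{B_L}g^n\,dx\le\int_{B_L}h^\varepsilon\,dx\le C_0L^n\delta^\varepsilon.
$$
By Bernoulli's inequality, $U^q\ge(1-g)^{1+q}\ge1-(1+q)g$. Hence the function $\phi:=V-|x|^2/(2n\Lambda)$ satisfies
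$$
\M^+(D^2\phi)\ge U^q-1\ge-(1+q)g\quad\text{in }B_L.
$$
Moreover, $\phi(0)\ge0$, and $\phi\le2-3=-1$ on $\partial B_L$. Now \eqref{abp} yields
$$
1\le(1+q)\,C_0^{1+1/n}L^2\,\delta^{\varepsilon/n}.
$$
This bounds $\delta$, and with it $k$, from below.
\end{proof}

Theorems \ref{main} and \ref{nondeg} together give the two-sided estimate.

\begin{corollary}\label{twosided}
If $(u,v)$ is a non-negative bounded viscosity solution of \eqref{system} in $B_1$ and $x_0\in B_{1/2}$ is a free boundary point, then
$$
c\,r^{\frac{2}{1-pq}}\le\sup_{B_r(x_0)}|(u,v)|\le C\,r^{\frac{2}{1-pq}}\quad\text{for }0<r\le\frac12,
$$
with $C$ as in Theorem \ref{main} and $c$ as in Theorem \ref{nondeg}.
\end{corollary}

We also recover \cite[Theorem 5.1]{AT24}, without assuming that the solution vanishes somewhere.

\begin{corollary}\label{liouville}
If $(u,v)$ is a non-negative viscosity sub-solution of \eqref{system} in $\R^n$ and $|(u(x),v(x))|=o\big(|x|^{\frac{2}{1-pq}}\big)$ as $|x|\to\infty$, then $u\equiv v\equiv0$.
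\end{corollary}

\begin{proof}
Otherwise, apply Theorem \ref{nondeg} at a point where $|(u,v)|>0$. Letting $R\to\infty$ contradicts the growth assumption.
\end{proof}

\appendix

\section{Normalization of the operators}\label{appendix}

Here we check that \eqref{normalization} cannot be omitted from Theorem \ref{main}. Take $p=q=1/2$, so that $\alpha=\beta=4$, and
$$
F(M,x)=G(M,x):=\operatorname{tr}M-2n+|x|.
$$
These operators satisfy \eqref{ellipticity} with $\lambda=1$ and $\Lambda=n$, and they are Lipschitz continuous in $x$. The pair $u=v=|x|^2$ solves \eqref{system}, and the origin is a free boundary point. Yet $u\le C|x|^4$ fails near the origin for every $C$.

On the other hand, in Theorem \ref{main} one may relax \eqref{normalization} to
$$
|F(0,x)|\le A|x-x_0|^{\alpha-2}\quad\text{and}\quad|G(0,x)|\le A|x-x_0|^{\beta-2},
$$
provided $H$ is replaced by $(1+A)H$ in the definition of $K$. Indeed, in the proof we have $r<m$, because $K\ge1$. Thus, in $B_{2r}(x_0)$, the function $u$ solves an equation for the operator $F(M,x)-F(0,x)$ whose right-hand side is at most $(1+A)(2m)^{\alpha-2}$ in absolute value. The rest of the argument is unchanged.

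\end{document}
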